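\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[margin=1.4in]{geometry}
\usepackage{times}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\begin{document}

\title{Large cliques in hypergraphs by counting boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Holmsen states that if a positive fraction of the $m$-tuples of vertices in a $k$-uniform hypergraph are cliques, and there is no complete $m$-tuple of missing edges, then there is a clique of linear size. We give a short proof which estimates one probability from both sides, namely the probability that all transversals of a random $m\times m$ array of vertices are cliques. The lower bound is the usual convexity argument, and the upper bound is an application of the pigeon-hole principle. A variant of the proof also improves the constant in Holmsen's bound.
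\end{abstract}

\maketitle

\section{Introduction}

A basic principle of extremal graph theory is that dense graphs contain complete bipartite subgraphs. This goes back to K{\H o}v{\'a}ri, S{\'o}s, and Tur{\'a}n \cite{kst}. Erd{\H o}s \cite{erdos} extended it to complete $m$-partite subhypergraphs of $m$-uniform hypergraphs, and Erd{\H o}s and Simonovits \cite{es} showed that such subhypergraphs occur with positive density. Density alone does not force large cliques, but the situation changes if we forbid {\em induced} copies of $K_{2,2}$, as was shown in \cite{ghs}.

\begin{theorem*}[Gy{\'a}rf{\'a}s--Hubenko--Solymosi]
Every $n$-vertex graph with at least $\alpha\binom{n}{2}$ edges and no induced $K_{2,2}$ has a clique on at least $\alpha^2n/10$ vertices.
\end{theorem*}

Holmsen \cite{holmsen} sharpened this bound and extended the theorem to uniform hypergraphs. His extension shows that the colorful Helly property implies the fractional Helly property, and it is a key step in the fractional Helly theorem for convexity spaces of bounded Radon number \cite{hl, survey}. His method has been adapted to graphs with no induced $K_{2,t}$ by Illingworth \cite{illingworth} and to chains of hypergraphs by Jung \cite{jung}. The purpose of this note is to give a simpler proof of the hypergraph theorem.

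\medskip

Let $H=(V,E)$ be a $k$-uniform hypergraph. A {\em missing edge} is a $k$-element subset of $V$ which is not in $E$, and a {\em clique} is a subset of $V$ containing no missing edge. (So every set of fewer than $k$ vertices is a clique.) We write $\omega(H)$ for the largest size of a clique and $c_m(H)$ for the number of cliques of size $m$.

\subsection*{Results} The forbidden configuration, introduced in \cite{holmsen}, is the following. For $k=m=2$ it is an induced $K_{2,2}$.

\begin{definition*}
Let $m\geq k$. Pairwise disjoint missing edges $\tau_1,\dots,\tau_m$ form a {\em complete $m$-tuple of missing edges} if $\{t_1,\dots,t_m\}$ is a clique for every $(t_1,\dots,t_m)\in\tau_1\times\cdots\times\tau_m$.
\end{definition*}

\begin{theorem}[Holmsen {\cite[Theorem 1.2]{holmsen}}]\label{main}
Given $m\geq k\geq 2$ and $\alpha\in(0,1)$, there is a $\beta=\beta(\alpha,k,m)>0$ such that the following holds. If $H$ is a $k$-uniform hypergraph on $n$ vertices with $c_m(H)\geq\alpha\binom{n}{m}$ and with no complete $m$-tuple of missing edges, then $\omega(H)\geq\beta n$.
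\end{theorem}

The original proof constructs the missing edges $\tau_1,\tau_2,\dots$ one at a time. A first lemma counts the missing edges in an arbitrary set of vertices. A second lemma combines this count with convexity and averaging to extract, for large $n$, a missing edge with a dense common link. An induction then keeps track of the chosen edges, their links, and a recursively defined sequence of densities.

We replace this construction by a count of {\em boxes}, which are ordered complete $m$-partite configurations whose transversals are cliques. There are many boxes, for a standard reason which has nothing to do with the forbidden configuration. On the other hand, there are only $O(\omega(H)n^{m^2-1})$ boxes with $m$ entries in each part. This follows from one linear inequality, and it needs neither the double count of missing edges, nor the extraction of links, nor a threshold on $n$.

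\medskip

{\em Remark.} Two ingredients are borrowed. The lower bound on the number of boxes is the argument of \cite{kst, erdos, es}, which we include for completeness. (For earlier uses of supersaturation in fractional Helly theorems, see \cite{bm, fjt}.) The idea of applying the hypothesis to a maximal matching of missing edges comes from \cite[Lemma 3.1]{holmsen}, where the case $m=k$ is traced to Kim \cite{kim}. What is new here, as far as we know, is the upper bound on the number of boxes and the resulting proof.

\medskip

Our proof of Theorem \ref{main} makes no attempt to optimize $\beta$. By using smaller boxes, together with Holmsen's count of missing edges, we also get the following.

\begin{theorem}\label{explicit}
Theorem \ref{main} holds with $\beta=\alpha^{k^{m-1}}/(km)^m$.
\end{theorem}

The proof in \cite{holmsen} gives the same power of $\alpha$, with the larger denominator $(12km)^{k+k^2+\cdots+k^{m-1}}$. For $k=m=2$, the bound $(1-\sqrt{1-\alpha})^2$ of \cite[Theorem 1.1]{holmsen} is better than ours.

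\subsection*{Outline of paper} Section \ref{sec:boxes} contains the entire proof of Theorem \ref{main}. Theorem \ref{explicit} is proved in section \ref{sec:constant}, and in section \ref{sec:helly} we record what it gives for the fractional Helly property.

\section{Counting boxes in two ways}\label{sec:boxes}

Let $H=(V,E)$ be as in Theorem \ref{main} and put $\omega=\omega(H)$. Our $\beta$ will be less than $1/m$ and a single vertex is a clique, so we may assume $n\geq m$. Then $c_m(H)>0$, and so $\omega\geq m\geq k$.

A {\em row} is a nonempty finite sequence of vertices, with repetitions allowed. We call a row a clique if the set of its entries is a clique. A {\em box} is a sequence of $m$ rows such that every choice of one entry from each row gives $m$ distinct vertices forming a clique. We make two observations.

\begin{enumerate}
\item[(A)] {\em Some row of every box is a clique.} Otherwise we could take a missing edge from each row. By the definition of a box, these would be pairwise disjoint and form a complete $m$-tuple.

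\smallskip

\item[(B)] {\em If all rows but the $i$th are fixed, then there is a set $S\subset V$ such that a row of any length completes them to a box if and only if all its entries lie in $S$.} Indeed, let $S$ consist of the vertices $v$ for which the one-entry row $(v)$ does so.
\end{enumerate}

The entries of random rows will always be independent and uniform in $V$. The probability that $m$ random rows of length $1$ form a box is
\[p=\frac{m!\,c_m(H)}{n^m}\geq\frac{\alpha}{n^m}\binom{n}{m}\geq\frac{\alpha}{m^m}.\]

\begin{lemma}\label{many}
For every $r\geq 1$, the probability that $m$ random rows of length $r$ form a box is at least $p^{r^m}$.
\end{lemma}

\begin{proof}
Let $q_i$ be the probability of getting a box when the first $i$ rows have length $r$ and the others have length $1$. Conditioning on all rows but the $i$th, we get from (B) and Jensen's inequality that
\[q_i=\mathbb{E}\big[(|S|/n)^r\big]\geq\big(\mathbb{E}\big[|S|/n\big]\big)^r=q_{i-1}^{\,r}.\]
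Since $q_0=p$, this gives $q_m\geq p^{r^m}$.
\end{proof}

\begin{lemma}\label{few}
The probability that $m$ random rows of length $m$ form a box is at most $m^2k^{m^2}\omega/n$.
\end{lemma}

\begin{proof}
Let $b_i$ be the probability that the rows form a box and none of the first $i$ rows is a clique. We want to bound $b_0$, and we know from (A) that $b_m=0$. So it suffices to show that
\begin{equation}\label{step}
b_{i-1}\leq k^m\,b_i+m^2\omega/n \qquad (1\leq i\leq m),
\end{equation}
for then $b_0\leq(1+k^m+\cdots+k^{m(m-1)})\,m^2\omega/n\leq m^2k^{m^2}\omega/n$.

Condition on all rows but the $i$th. If one of the first $i-1$ rows is a clique, then both events in \eqref{step} fail. Otherwise, with $S$ as in (B), their conditional probabilities are $|S|^m/n^m$ and $N/n^m$, where $N$ is the number of rows in $S^m$ which are not cliques.

Remove disjoint missing edges from $S$ until what remains is a clique $K$, and call the removed edges {\em blocks}. There are two kinds of rows in $S^m$.

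\begin{itemize}
\item {\em The entries lie in $m$ different blocks.} These rows are partitioned into products $\tau_1\times\cdots\times\tau_m$ of distinct blocks. Each product has $k^m$ rows, and one of them is not a clique, since $\tau_1,\dots,\tau_m$ is not a complete $m$-tuple. So there are at most $k^mN$ such rows.

\smallskip

\item {\em Some entry lies in $K$ or in the block of an earlier entry.} There are $m$ choices for its position and, given the other entries, at most $\omega+(m-1)k\leq m\omega$ choices for its value. So there are at most $m^2\omega n^{m-1}$ such rows.
\end{itemize}
Thus $|S|^m\leq k^mN+m^2\omega n^{m-1}$. Dividing by $n^m$ and averaging over the other rows gives \eqref{step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{many} with $r=m$ and Lemma \ref{few} give
\[(\alpha/m^m)^{m^m}\leq p^{m^m}\leq m^2k^{m^2}\omega/n,\]
so we may take $\beta=(\alpha/m^m)^{m^m}/(m^2k^{m^2})$.
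\end{proof}

{\em Remark.} Every way of arranging a clique of size $m^2$ in $m$ rows of length $m$ is a box. So Lemma \ref{few} alone shows that if $n\geq m^2$ and $c_{m^2}(H)\geq\gamma\binom{n}{m^2}$, then $\omega(H)=\Omega(\gamma n)$ for fixed $k$ and $m$. The high power of $\alpha$ comes entirely from Lemma \ref{many}.

\section{Improving the constant}\label{sec:constant}

We keep the notation of the previous section, and repeat the argument with rows of length $k$. For $S\subset V$, let $\mu(S)$ be the number of missing edges contained in $S$. The next lemma is a form of \cite[Lemma 3.1]{holmsen}, and so is its proof.

\begin{lemma}\label{missing}
Every $S\subset V$ satisfies $|S|\leq\omega+km\,\mu(S)^{1/k}$.
\end{lemma}

\begin{proof}
Split $S$ into $t$ blocks and a clique as before. Then $|S|\leq\omega+kt$, so it is enough to show that $\mu(S)\geq(t/m)^k$. If $t<m$, this follows from $\mu(S)\geq t$. Suppose $t\geq m$. Any $m$ blocks have a transversal which is not a clique, so some missing edge has its vertices in $k$ different blocks among these $m$. A given missing edge serves at most $\binom{t-k}{m-k}$ sets of $m$ blocks, and therefore
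\[\mu(S)\geq\frac{\binom{t}{m}}{\binom{t-k}{m-k}}=\frac{\binom{t}{k}}{\binom{m}{k}}\geq\Big(\frac{t}{m}\Big)^k.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
We may assume $n\geq(km)^m$, since otherwise a single vertex is a large enough clique. Define $b_i$ as in the proof of Lemma \ref{few}, but for rows of length $k$. Then $b_m=0$ by (A), and $b_0\geq p^{k^m}$ by Lemma \ref{many}.

Condition on all rows but the $i$th. Let $S$ be as in (B) if none of the first $i-1$ rows is a clique, and let $S=\emptyset$ otherwise. A row of length $k$ fails to be a clique exactly when it is an ordering of a missing edge, so
\[b_{i-1}=\mathbb{E}\big[(|S|/n)^k\big]\qquad\text{and}\qquad b_i=k!\,\mathbb{E}\big[\mu(S)/n^k\big].\]
By Lemma \ref{missing} and the triangle inequality in $L^k$, we get
\[b_{i-1}^{1/k}\leq\omega/n+km\,b_i^{1/k}.\]
Using this for $i=1,\dots,m$ gives
\[p^{k^{m-1}}\leq b_0^{1/k}\leq\big(1+km+\cdots+(km)^{m-1}\big)\frac{\omega}{n}\leq 2(km)^{m-1}\frac{\omega}{n}.\]

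Finally, $p\geq\alpha\prod_{j<m}(1-\frac{j}{n})\geq\alpha(1-\frac{m^2}{2n})$. Since $n\geq m^2k^{m-1}$, Bernoulli's inequality yields $p^{k^{m-1}}\geq\frac12\alpha^{k^{m-1}}$. As $km\geq 4$, we conclude that $\omega/n\geq\alpha^{k^{m-1}}/(km)^m$.
\end{proof}

\section{Applications}\label{sec:helly}

A set system $\mathcal{S}$ has the {\em colorful Helly property} for $m$ colors if the following holds for all finite families $F_1,\dots,F_m\subset\mathcal{S}$: whenever $K_1\cap\cdots\cap K_m\neq\emptyset$ for all choices $K_i\in F_i$, the members of some $F_i$ have a common point. By a theorem of Lov{\'a}sz (see \cite{barany}), the convex sets in $\mathbb{R}^d$ have this property for $m=d+1$. Holmsen's deduction of the fractional Helly property \cite{holmsen, survey} now takes the following explicit form.

\begin{corollary}
Let $\mathcal{S}$ have the colorful Helly property for $m\geq 2$ colors, let $\alpha\in(0,1)$, and let $F\subset\mathcal{S}$ have $n\geq m$ members. If at least $\alpha\binom{n}{m}$ of the $m$-element subfamilies of $F$ have a common point, then some point lies in at least $\alpha^{m^{m-1}}n/m^{2m}$ members of $F$.
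\end{corollary}

\begin{proof}
Take the intersecting $m$-element subfamilies as the edges of an $m$-uniform hypergraph on $F$. A complete $m$-tuple of missing edges would violate the colorful Helly property. So by Theorem \ref{explicit} with $k=m$, a largest clique $C$ has at least the stated size. Since there is an edge, we also have $|C|\geq m$, and hence any $m$ or fewer members of $C$ intersect. The colorful Helly property with $F_1=\cdots=F_m=C$ now gives a point common to all members of $C$.
\end{proof}

{\em Remark.} For convex sets in $\mathbb{R}^d$ this gives the fractional Helly theorem of Katchalski and Liu \cite{kl}, although with a constant far from the optimal one found by Kalai \cite{kalai}. We do not know the best possible exponent of $\alpha$ in Theorem \ref{explicit} for general $k$ and $m$.

\end{document}
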